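\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\talpha}{\widetilde{\alpha}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
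\DeclareMathOperator{\End}{End}

\begin{document}

\title[Intertwining Algebras: a Short Proof]{Intertwining Algebras for Finite Central Extensions of Classical $p$-adic Groups: a Short Proof of the Theorem of Heiermann and Wu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tG$ be a finite central extension of a classical $p$-adic group whose Levi subgroups decompose. Heiermann and Wu showed that the endomorphism algebra of Bernstein's projective generator of a block of $\tG$ is the semi-direct product of an affine Hecke algebra and a twisted finite group algebra. We give a short proof of this theorem, under the same hypotheses and with the same root datum and parameters. The generators come from the splitting of a Jacquet module in corank one, and they generate because their products are triangular with respect to the Bruhat cells. Neither the root system nor the $R$-group has to be determined.
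\end{abstract}

\maketitle

\section{Introduction}

Let $F_0$ be a non-archimedean local field whose residue field has $q$ elements. Let $G$ be a general linear, symplectic, special orthogonal, full orthogonal or unitary group over $F_0$, and let $\tG$ be a central extension of $G$ by a finite cyclic group.

Take a parabolic subgroup $P=MU$ of $G$ and an orbit $\cO$ of irreducible supercuspidal representations of $\tM$ under unramified twists. Let $E_1$ be an irreducible component of their restriction to $\tM^1$, the common kernel of the unramified characters. By a theorem of Bernstein (see \cite{FP} for covers), the block of $\tG$ attached to $\cO$ is equivalent to the category of right modules over
\[
\cE=\End_{\tG}\bigl(i_{\tP}^{\tG}\ind_{\tM^1}^{\tM}E_1\bigr).
\]
The main theorem of V.~Heiermann and C.~Wu \cite[Theorem 9.10]{HW} states that
\[
\cE\simeq\CC[R(\cO)]_\eta\ltimes\cH(\Sigma_\cO,\{q_\alpha\},\{q_i\})
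\]
if the Levi subgroups of $\tG$ decompose, the parameters being read off from Harish-Chandra's $\mu$-function. This is Theorem~\ref{thm:main} below. The results on temperedness and on metaplectic groups that are deduced from it in \cite{HW} are not revisited here.

For linear classical groups the theorem is due to Heiermann \cite{H1}. M.~Solleveld \cite[Theorem F]{So} obtained a version for connected reductive groups under a multiplicity one hypothesis, with a cocycle whose values are functions on $\cO$. Similar presentations come from the theory of types; see \cite{AFMO} and the recent preprint \cite{Nie}, which treats all connected reductive groups but not their covers. The proof in \cite[Sections 4--9]{HW} follows \cite{H1}. It determines $\Sigma_\cO$ and $R(\cO)$ case by case and checks the relations among several families of operators. For the hardest step, that these operators generate $\cE$, it refers to \cite[5.6--5.10]{H1}.

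The present proof rests on three observations.
\begin{enumerate}
\item When an element of $\cE$ is expanded in standard intertwining operators, its leading coefficients have no poles. One sees this by applying it to a function of small support (Lemma~\ref{lem:leading}). Generation follows by triangularity.
\item The representation $\ind_{\tM^1}^{\tM}E_1$ is projective, so in corank one the Jacquet module of its induction splits. This gives the Hecke generators without any appeal to reducibility theorems (Proposition~\ref{prop:rankone}).
\item Apart from multiplicity one, the decomposition of the Levi subgroups serves to find fixed points for groups of signed permutations (Lemma~\ref{lem:fixed}). This replaces the case analysis. The remaining constants are normalized all at once, in a single fibre.
\end{enumerate}
From representation theory we use only basic facts on supercuspidal representations, the geometric lemma, the formal properties of standard intertwining operators, and the formula for the $\mu$-function that defines the parameters. These are stated in Sections~\ref{sec:prelim} and~\ref{sec:mu}, and they are inputs of \cite{HW} as well. No result of \cite{HW}, \cite{H1} or \cite{So} is assumed.

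Several ideas are borrowed. The framework, including the root datum, Lemma~\ref{lem:multone} and Proposition~\ref{prop:generic}, is that of \cite{H1}. Triangularity along Bruhat cells underlies Casselman's basis \cite{Ca} and the construction of intertwining operators in \cite[IV.1]{Wa}. Induction on leading terms is used for Hecke algebras in \cite{GKV}; see also \cite{HKP} for the Iwahori case. The link between the poles of an intertwining operator and the splitting of a Jacquet module is classical for a single representation \cite[3.1]{H2}. Normalizing operators by a factorization of $\mu$ is a standard device \cite{Ar}, \cite[\S5]{Lu}, \cite{So}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $G$ may be any connected reductive group over $F_0$. Full orthogonal groups are dealt with in Remark~\ref{rmk:orth}. A tilde over a subgroup denotes its preimage in $\tG$. Unipotent radicals are lifted to $\tG$ by their canonical splittings \cite[Appendix I]{MW}. We write $x\doteq y$ if $x\in\CC^\times y$, which makes the choice of Haar measures irrelevant.

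Let $A_M$ be the maximal split central torus of $M$, let $a_M$ be its real Lie algebra, and let $\Sigma_\red$ be the set of its reduced roots in $G$. The set $\cP(M)$ of parabolic subgroups $Q=MU_Q$ is in bijection with the set of chambers in $a_M$. We write $\Sigma(Q)$ for the set of reduced roots in $U_Q$, and $i_Q$, $r_Q$ for the normalized induction and Jacquet functors between $\tM$ and $\tG$. We call $Q$ and $Q'$ \emph{adjacent along} $\alpha$ if $\Sigma(Q)\setminus\Sigma(Q')=\{\alpha\}$.

Let $N$ be the normalizer of $A_M$ in $G$. The group $W(M)=N/M$ acts faithfully on $a_M$. For $\alpha\in\Sigma_\red$, let $M_\alpha$ be the centralizer in $G$ of the torus $(\ker\alpha)^\circ$. The group $(N\cap M_\alpha)/M$ has at most one non-trivial element. If it exists, it is a reflection with wall $\ker\alpha$ and is denoted by $s_\alpha$. We abbreviate the stabilizer $W(M,\cO)$ of $\cO$ in $W(M)$ to $W$.

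View $\tM/\tM^1$ as a lattice in $a_M$ through the Harish-Chandra map. The unramified characters that fix the points of $\cO$ form a finite group; let $\Lambda\subset\tM/\tM^1$ be its annihilator. Let $B$ be the ring of regular functions on $\cO$ and $K$ its field of fractions. The group $W$ acts faithfully on $K$ by ${}^wb=b\circ w^{-1}$. A base point $\sigma\in\cO$ identifies $B$ with $\CC[\Lambda]$, the element $\lambda\in\Lambda$ corresponding to the function $Z_\lambda(\sigma\otimes\chi)=\chi(\lambda)$.

We use two standard facts; see \cite[2.44]{BZ1}, \cite[Theorem 5.2]{BZ2} and \cite{FP}.
\begin{enumerate}
\item[(C1)] The restriction to $\tM^1$ of an irreducible supercuspidal representation of $\tM$ is a finite direct sum of irreducible representations. They are conjugate under $\tM$, and they are projective among smooth representations of $\tM^1$. Two irreducible supercuspidal representations with a common $\tM^1$-component are unramified twists of each other.
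\item[(C2)] (Geometric lemma.) Let $\Pi$ be a smooth representation of $\tM$ whose proper Jacquet modules vanish, and let $Q,Q'\in\cP(M)$. Filtering functions by their supports gives a filtration of $r_Qi_{Q'}\Pi$ with subquotients $w\Pi$, $w\in W(M)$. The subquotient $w\Pi$ comes from the double coset $Q'w^{-1}Q$, by integration along $U_Q$.
\end{enumerate}

\section{Standard intertwining operators and the $\mu$-function}\label{sec:mu}

For $\pi\in\cO$, the operator $J_{Q'|Q}:i_Q\pi\to i_{Q'}\pi$ is defined by
\begin{equation}\label{eq:integral}
(J_{Q'|Q}v)(g)=\int_{(U_Q\cap U_{Q'})\backslash U_{Q'}}v(ug)\,du .
\end{equation}
We recall its properties from \cite[IV.1, IV.3]{Wa} and \cite[\S2.4]{Li}. The integral converges for $\pi$ in a non-empty analytically open subset of $\cO$, and it extends rationally in the unramified twist. If $Q$ and $Q'$ are adjacent along $\alpha$, then $J_{Q'|Q}$ is induced from the corresponding operator for $\tM_\alpha$, and $J_{Q|Q'}J_{Q'|Q}=\mu_\alpha^{-1}$ for a non-zero function $\mu_\alpha=\mu_{-\alpha}\in K$. The operators are multiplicative along minimal galleries, so that in general
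\begin{equation}\label{eq:comp}
J_{Q''|Q'}J_{Q'|Q}\doteq\Bigl(\prod_{\alpha\in(\Sigma(Q)\cap\Sigma(Q''))\setminus\Sigma(Q')}\mu_\alpha^{-1}\Bigr)J_{Q''|Q}.
\end{equation}
All of this is compatible with conjugation by $\tN$. In particular ${}^w\mu_\alpha\doteq\mu_{w\alpha}$ for $w\in W$.

For $\alpha\in\Sigma_\red$, let $\talpha$ be the primitive vector of $\Lambda$ on the half-line $\RR_{>0}\alpha^\vee$. The following formula is due to Silberger \cite{Si} for linear groups.

\begin{thm}[{\cite[Corollaire 1.4]{H2}, \cite{FS}}]\label{thm:mu}
For $\alpha\in\Sigma_\red$ there are a point $\pi\in\cO$ and real numbers $a_\alpha\ge a_\alpha^-\ge0$ such that, with $X_\alpha(\pi\otimes\chi)=\chi(\talpha)$,
\[
\mu_\alpha^{-1}\doteq c_\alpha c_{-\alpha},\qquad
c_{\pm\alpha}=\frac{(q^{a_\alpha}X_\alpha^{\pm1}-1)(q^{a_\alpha^-}X_\alpha^{\pm1}+1)}{X_\alpha^{\pm2}-1}.
\]
\end{thm}

The inequality $a_\alpha\ge a_\alpha^-$ is only a normalization, since replacing $X_\alpha$ by $-X_\alpha$ exchanges the two numbers. They are determined by $\mu_\alpha$.

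\begin{defn}
A point $\pi$ as in Theorem~\ref{thm:mu} is called \emph{adapted to} $\alpha$. We let $\Sigma_{\cO,\mu}$ be the set of $\alpha\in\Sigma_\red$ for which $\mu_\alpha$ has a zero. Equivalently, $a_\alpha>0$, or $\mu_\alpha$ is not constant.
\end{defn}

If $\pi$ is adapted to $\alpha$, then so is every point of the hypersurface $X_\alpha=1$, and $w\pi$ is adapted to $w\alpha$ for $w\in W$. The set $\Sigma_{\cO,\mu}$ and the numbers $a_\alpha$, $a_\alpha^-$ are $W$-invariant.

\section{The case of decomposed Levi subgroups}\label{sec:decomposed}

From now on $G$ is classical, with natural module $V$. The weight spaces of $A_M$ give a decomposition $V=V_0\oplus\bigoplus_{i=1}^k(V_i\oplus V_{-i})$, where $V_i$ and $V_{-i}$ are isotropic and in duality. Then
\[
M=G_1\times\dots\times G_k\times H,\qquad G_i=\GL(V_i),
\]
where $H\subset M^1$ is the classical group of $V_0$. For $G=\GL(V)$, omit $V_0$, $H$ and the $V_{-i}$ throughout. The group $W(M)$ acts on the spaces $V_{\pm i}$ by signed permutations.

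We assume that \emph{the Levi subgroups of $\tG$ decompose} \cite[Definition 4.2]{HW}: in every Levi subgroup, the preimages of distinct factors commute. Applied to $M$, this shows that each $\sigma\in\cO$ is a tensor product $\sigma_1\otimes\dots\otimes\sigma_k\otimes\tau$ of irreducible representations of $\tG_1,\dots,\tG_k,\tH$. Hence $\cO=\cO_1\times\dots\times\cO_k$, where the orbit $\cO_i$ of $\sigma_i$ is a principal homogeneous space under a one-dimensional complex torus.

An element of $N$ that preserves $V_i$ lies in the Levi subgroup $G_i\times G^{(i)}$, where $G^{(i)}$ is the classical group of the sum of the weight spaces other than $V_{\pm i}$. Applied to this Levi subgroup,\footnote{As in \cite[Remark 4.3 and the proof of Proposition 4.7]{HW}, the hypothesis includes the case $G^{(i)}=\mathrm{O}(1,1)$.} the hypothesis gives:
\begin{enumerate}
\item[(D)] If $n\in\tN$ and $nV_i=V_i$, then $n=gg'$, where $g\in\tG_i$ and where $g'$ centralizes $\tG_i$ and acts trivially on $V_{\pm i}$.
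\end{enumerate}

Let $(\sigma,E)\in\cO$. Let $E_1\subset E$ be an irreducible $\tM^1$-component, and let $\tM^\sigma$ be the stabilizer of its isomorphism class in $\tM$.

\begin{lemma}\label{lem:multone}
The restriction of $E$ to $\tM^1$ is multiplicity free, and $\Lambda=\tM^\sigma/\tM^1$. Moreover $\Lambda=\Lambda_1\times\dots\times\Lambda_k$, where $\Lambda_i\subset\tG_i/\tG_i^1$ depends only on $\cO_i$.
\end{lemma}

\begin{proof}
Let $\pi_1$ be an irreducible component of $\sigma_i|_{\tG_i^1}$, and let $S_i\subset\tG_i$ be the stabilizer of its class. As $\Lambda_i:=S_i/\tG_i^1$ is infinite cyclic, $\pi_1$ extends to $S_i$. The $\pi_1$-isotypic part of $\sigma_i$ is irreducible under $S_i$. So the multiplicity space is an irreducible representation of $\Lambda_i$, and has dimension one. Taking tensor products gives multiplicity one for $E$, and $\tM^\sigma/\tM^1=\prod\Lambda_i$.

Now $\sigma$ is induced from the representation of $\tM^\sigma$ on the isotypic component $E_1$. By Schur's lemma, $\sigma\otimes\chi\simeq\sigma$ if and only if $\chi$ is trivial on $\tM^\sigma$. Thus $\Lambda=\tM^\sigma/\tM^1$.
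\end{proof}

\begin{rmk}\label{rmk:orth}
Let $G$ be a full orthogonal group. As in \cite{HW}, one takes $M=Z_G(A_M)$ and $Q=MU_Q$. Sections~\ref{sec:prelim} and~\ref{sec:mu} then hold with the same definitions, by restriction to the identity component $G^\circ$.

Indeed, $\pi\in\cO$ restricts to $\widetilde{M^\circ}$ as a sum of one or two $\tM$-conjugate irreducible supercuspidal representations $\pi^\circ$, and $Q\backslash G$ is a union of one or two flag varieties of $G^\circ$. This gives (C1) and (C2). (For the last assertion of (C1), take an eigenvector of $\tM/\tM^1$ in the space of $\tM^1$-homomorphisms.) For $v\in i_Q\pi$ and $g\in\tG$, the function $x\mapsto v(xg)$ on $\widetilde{G^\circ}$ belongs to the representation induced from $\pi|_{\widetilde{M^\circ}}$, and \eqref{eq:integral} commutes with this restriction. Conjugate $\pi^\circ$ have the same $\mu$-functions. So the operators $J$ have the stated properties, with $\mu_\alpha(\pi\otimes\chi)=\mu_\alpha(\pi^\circ\otimes\chi)$. Finally, $\pi$ and $\pi^\circ$ have the same lattice $\Lambda$ by Lemma~\ref{lem:multone}, so Theorem~\ref{thm:mu} carries over.
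\end{rmk}

\begin{lemma}\label{lem:fixed}
Let $C_1,\dots,C_k$ be principal homogeneous spaces under divisible abelian groups. Let $W$ act on their disjoint union, with $wC_i=C_j$ when $wV_i=V_{\pm j}$. Suppose that $w$ is the identity on $C_i$ if $wV_i=V_i$, and that it is an inversion, $w(tx)=t^{-1}w(x)$, if $wV_i=V_{-i}$.

Then $W$ has a fixed point in $\prod C_i$. For one index $i$ in each $W$-orbit, its $i$-th coordinate can be any point of $C_i$ fixed by the stabilizer $W_i$ of $C_i$.
\end{lemma}

\begin{proof}
The group $W_i$ acts on $C_i$ trivially or through a single inversion. By divisibility it fixes some $x_i\in C_i$. Choose $x_i$ for one index in each orbit, and put $x_j=wx_i$ whenever $wC_i=C_j$.
\end{proof}

By (D), the lemma applies to $C_i=\cO_i$; this will provide the base point in Section~\ref{sec:hecke}. It also provides good representatives for $W$.

\begin{prop}\label{prop:lifts}
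There are representatives $n_w\in\tN$ of the elements $w\in W$ which fix the isomorphism class of $E_1$ and satisfy $n_wn_{w'}\in n_{ww'}\tM^1$.
\end{prop}

\begin{proof}
Let $N_1\subset\tN$ be the stabilizer of the class of $E_1$. By (C1), $N_1/\tM^\sigma=W$. Let $\cN_i$ be the set of norms on the line $\det V_i$, a principal homogeneous space under $\RR_{>0}$. Identify a norm on $\det V_{-i}$ with the dual norm on $\det V_i$. Then $N_1$ acts on the disjoint union of the $\cN_i$, and $W$ acts on that of the circles $C_i=\cN_i/\Lambda_i$.

Let $n\in N_1$. If $nV_i=V_{-i}$, then $n$ is an inversion of $C_i$. If $nV_i=V_i$, write $n=gg'$ as in (D). The element $g$ fixes the class of the $i$-th tensor factor of $E_1$, because $n$ does. So the image of $g$ lies in $\Lambda_i$, and $n$ is the identity on $C_i$.

By Lemma~\ref{lem:fixed}, $W$ fixes a point of $\prod C_i=(\prod\cN_i)/\Lambda$. Lift it to $x\in\prod\cN_i$. The stabilizer of $x$ in $N_1$ maps onto $W$ with kernel $\tM^1$. Choose the $n_w$ in this stabilizer.
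\end{proof}

\section{The intertwining algebra over the rational function field}\label{sec:rational}

Put $\Pi=\ind_{\tM^1}^{\tM}E_1=\CC[\tM]\otimes_{\CC[\tM^1]}E_1$. By (C1) it is projective, and its proper Jacquet modules vanish. The ring $B$ acts on it by
\[
Z_\lambda(x\otimes e)=xm\otimes\sigma(m)^{-1}e\qquad(m\in\tM^\sigma\text{ representing }\lambda).
\]
Since $E=\bigoplus_{x\in\tM/\tM^\sigma}\sigma(x)E_1$, we have $\Pi\simeq E\otimes_\CC B$ as a module over $\tM^1$ and $B$. In particular $\Pi$ is free over $B$. The map $x\otimes e\mapsto\chi(x)\sigma(x)e$ identifies the fibre of $\Pi$ at the point $\sigma\otimes\chi$ of $\cO$ with the representation $\sigma\otimes\chi$. The action of $B$ does not depend on the base point $\sigma$.

Write $I_Q=i_Q\Pi$ and $I=I_P$, so that $\cE=\End_{\tG}(I)$. A subscript $K$ stands for $\otimes_BK$. Frobenius reciprocity, Lemma~\ref{lem:multone} and (C1) give, for $w\in W(M)$,
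\begin{equation}\label{eq:dim}
\dim_K\Hom_{\tM}(w\Pi,\Pi_K)=\dim_\CC\Hom_{\tM^1}(wE_1,E)=
\begin{cases}1&\text{if }w\in W,\\0&\text{otherwise.}\end{cases}
\end{equation}

Apply the operators \eqref{eq:integral} fibre by fibre to an element of $I_Q$. The coordinates of the result in a $B$-basis of $\Pi$ are functions on $\cO$. They are rational on the torus of unramified characters, which is a finite cover of $\cO$, so they lie in $K$. We thus obtain $K$-linear $\tG$-isomorphisms $J_{Q'|Q}:I_{Q,K}\to I_{Q',K}$ satisfying \eqref{eq:comp}.

For $w\in W$, choose a linear bijection $\varphi_w$ of $E_1$ with $\varphi_w\sigma(m)=\sigma(n_wmn_w^{-1})\varphi_w$ for $m\in\tM^1$. Define bijections $\rho_w:\Pi\to\Pi$ and $L_w:I_Q\to I_{wQ}$ by
\[
\rho_w(x\otimes e)=n_wxn_w^{-1}\otimes\varphi_we,\qquad (L_wv)(g)=\rho_w\,v(n_w^{-1}g).
\]
The $L_w$ are $\tG$-equivariant, and
\begin{equation}\label{eq:L}
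L_w\,b={}^wb\,L_w,\qquad L_wL_{w'}\doteq L_{ww'},\qquad L_wJ_{Q'|Q}\doteq J_{wQ'|wQ}L_w .
\end{equation}
For the first relation, $\rho_w$ normalizes $\End_{\tM}(\Pi)=\Hom_{\tM^1}(E_1,\Pi)=B$, and it must carry the fibre $\pi$ to the fibre $w\pi$. This relation extends $L_w$ to $I_{Q,K}$. For the second, write $n_wn_{w'}=n_{ww'}m$ with $m\in\tM^1$. Schur's lemma gives $\varphi_w\varphi_{w'}\doteq\varphi_{ww'}\sigma(m)$, hence $\rho_w\rho_{w'}\doteq\rho_{ww'}\Pi(m)$, and $\Pi(m)v(m^{-1}g)=v(g)$. The third is a change of variables in \eqref{eq:integral}.

\begin{defn}
For $w\in W$, let $A_w=J_{P|wP}L_w\in\End_{\tG}(I_K)$. Let $\cE_K=\sum_{w\in W}KA_w$. This is an algebra, by \eqref{eq:comp} and \eqref{eq:L}.
\end{defn}

\begin{prop}\label{prop:generic}
The $A_w$ restrict to a $K$-basis of $\Hom_{\tG}(I,I_K)$. Hence $\cE$ is the subalgebra of $\cE_K$ formed by the operators that preserve $I$.
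\end{prop}

\begin{proof}
The $A_w|_I$ are non-zero and satisfy $A_wb={}^wbA_w$ for $b\in B$. They are therefore eigenvectors for right multiplication by $B$ with distinct characters $B\to K$, and so they are linearly independent. On the other hand, $\Hom_{\tG}(I,I_K)=\Hom_{\tM}(r_PI,\Pi_K)$ has dimension at most $|W|$, by (C2) and \eqref{eq:dim}.
\end{proof}

\section{The intertwining algebra over the ring of regular functions}\label{sec:regular}

For $w\in W$, consider the Bruhat cell $Y_w=P\backslash Pw^{-1}P\simeq(U\cap U_{wP})\backslash U$ in $P\backslash G$. Let $d(w)$ be its dimension. The boundary of $Y_w$ is a union of $P$-orbits of smaller dimension.

\begin{lemma}\label{lem:leading}
Let $h=\sum_xf_xA_x$ be a non-zero element of $\cE$, with $f_x\in K$. If $d(w)$ is maximal among the $w$ with $f_w\ne0$, then $f_w\in B$.
\end{lemma}

\begin{proof}
If the support of $v\in I$ meets $Y_x$ in a compact set, then
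\[
(A_xv)(1)=\rho_x\int_{(U\cap U_{xP})\backslash U}v(n_x^{-1}u)\,du .
\]
Indeed, the integral is a finite sum in $\Pi$, and the two sides agree in all fibres where \eqref{eq:integral} converges.

Let $e\in\Pi$, and choose $v\in I$ with $v(n_w^{-1})=e$. By maximality of $d(w)$, the point $Pw^{-1}$ has a compact open neighbourhood $\Omega$ in $P\backslash G$ which misses the boundary of $Y_w$ and every $Y_x$ with $x\ne w$, $f_x\ne0$. Shrink $\Omega$ so that the function $u\mapsto v(n_w^{-1}u)$ is constant on $\Omega\cap Y_w$, and multiply $v$ by the characteristic function of $\Omega$. Then $(hv)(1)\doteq f_w\rho_w(e)$. This lies in $\Pi$ for every $e$. As $\Pi$ is free over $B$, we get $f_w\in B$.
\end{proof}

In particular $K\cap\cE=B$. Since $P$ is arbitrary, the lemma holds for every $I_Q$.

\begin{lemma}\label{lem:fold}
Let $w\in W$ and $\beta\in\Sigma(P)\setminus\Sigma(wP)$, and suppose that $s_\beta\in W$. Then $d(s_\beta w)<d(w)$.
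\end{lemma}

\begin{proof}
Give each wall $\ker\alpha\subset a_M$ the weight $\dim(U\cap M_\alpha)$. These weights are positive and $W$-invariant, and $d(w)$ is the total weight of the walls separating the chambers of $P$ and $wP$. Join these chambers by a generic segment, and reflect by $s_\beta$ the part lying beyond $\ker\beta$. The new path ends in the chamber of $s_\beta wP$. Its crossings have the same weights as before, except that it no longer crosses $\ker\beta$.
\end{proof}

\begin{prop}\label{prop:rankone}
Let $Q$ and $Q'$ be adjacent along $\alpha$, and write $J=J_{Q|Q'}$.
\begin{enumerate}
\item If $\alpha\notin\Sigma_{\cO,\mu}$, then $J$ maps $I_{Q'}$ isomorphically onto $I_Q$.
\item If $\alpha\in\Sigma_{\cO,\mu}$, then $s=s_\alpha$ exists, lies in $W$, and fixes every zero of $\mu_\alpha$. Moreover, if $X_\alpha$ and $c_{\pm\alpha}$ are defined by any point adapted to $\alpha$, there are $z\in\CC^\times$ and $\epsilon\in\{0,1\}$ such that $zX_\alpha^\epsilon JL_s-c_{-\alpha}$ preserves $I_Q$.
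\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1.} We claim that if $s=s_\alpha$ exists and lies in $W$, then $(J+fL_s)I_{Q'}\subset I_Q$ for some $f\in K$, and that otherwise $JI_{Q'}\subset I_Q$.

Both $J$ and $L_s$ are induced from $\tM_\alpha$, so for this step we may work in $\tM_\alpha$, where $Q$ and $Q'$ are opposite. By (C2) there is an exact sequence
\[
0\to\Pi\to r_QI_{Q'}\to\Pi'\to0,
\]
where $\Pi'=s\Pi$ if $s$ exists and $\Pi'=0$ if not. The submodule comes from the functions supported in the open cell $Q'Q$, and it is identified with $\Pi$ by $v\mapsto(Jv)(1)$. Since $\Pi'$ is projective, there is a retraction $r_QI_{Q'}\to\Pi$. By Frobenius reciprocity it gives a $\tG$-map $J':I_{Q'}\to I_Q$. The map $r_QI_{Q'}\to\Pi_K$ attached to $J'-J$ vanishes on $\Pi$, so it lies in $\Hom_{\tM}(\Pi',\Pi_K)$. By \eqref{eq:dim} this space is zero unless $s\in W$. If $s\in W$, it is spanned by the map $v\mapsto\rho_sv(n_s^{-1})$ attached to $L_s$. The claim follows.

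\emph{Step 2.} Suppose $s\in W$. Let $A$ be any non-zero complex multiple of $JL_s$, and put $j=A^2$. By \eqref{eq:L}, $j\doteq\mu_\alpha^{-1}$ and $L_s^2\doteq1$. So, after rescaling $f$, the operator $T=A+f$ preserves $I_Q$. We have
\[
Tb-{}^sb\,T=f\,(b-{}^sb)\quad(b\in B),\qquad T^2=(f+{}^sf)\,T+(j-f\,{}^sf).
\]
The first identity shows that $f(b-{}^sb)\in B$ for all $b$. Hence $s$ fixes the polar locus of $f$ pointwise, and $f$ and ${}^sf$ have the same polar divisor. In the second identity, $f+{}^sf$ is the leading coefficient of $T^2$, so it lies in $B$ by Lemma~\ref{lem:leading}. Therefore
\begin{equation}\label{eq:norm}
j-f\,{}^sf\in B .
\end{equation}
It follows that the polar divisor of $j$ is twice that of $f$.

\emph{Step 3.} If $\mu_\alpha$ is constant, Steps 1 and 2 give $JI_{Q'}\subset I_Q$ in all cases. The same holds for $J_{Q'|Q}\doteq J^{-1}$, and (1) follows.

Let $\alpha\in\Sigma_{\cO,\mu}$. Then $JJ_{Q'|Q}=\mu_\alpha^{-1}$ does not preserve $I_Q$, so $s\in W$ by Step 1. By Step 2, $s$ fixes the zeros of $\mu_\alpha$. Scale $A$ so that $j=c_\alpha c_{-\alpha}$. Then $f$ has the same polar divisor as $c_{-\alpha}$. This divisor is reduced. Its components are $\{X_\alpha=1\}$ and, if $a_\alpha^->0$, also $\{X_\alpha=-1\}$; these are irreducible because $\talpha$ is primitive.

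Put $g=-f/c_{-\alpha}$. By \eqref{eq:norm}, $g\,{}^sg=f\,{}^sf/j$ restricts to $1$ on each component. As $s$ acts trivially there, $g$ restricts to a constant $\pm1$ on each component. Choose $u\in\{\pm1,\pm X_\alpha^{-1}\}$ with the same restrictions. Then $f+uc_{-\alpha}=(u-g)c_{-\alpha}$ has no poles, so it lies in $B$. Hence $u^{-1}A-c_{-\alpha}=u^{-1}(T-f-uc_{-\alpha})$ preserves $I_Q$.
\end{proof}

\section{Hecke algebras with parameters}\label{sec:hecke}

Let $\alpha\in\Sigma_{\cO,\mu}$. The reflection $s_\alpha\in W$ preserves $\Lambda$, and $\talpha$ is primitive. So $s_\alpha\lambda=\lambda-\langle\alpha^*,\lambda\rangle\talpha$ for some $\alpha^*$ in the dual lattice $\Lambda^\vee$. The sets $\Sigma_\cO=\{\talpha\}$ and $\Sigma_\cO^\vee=\{\alpha^*\}$ are $W$-stable. Hence $(\Lambda,\Lambda^\vee,\Sigma_\cO,\Sigma_\cO^\vee)$ is a reduced root datum, and its Weyl group $W_\cO$ is normal in $W$. The chamber of $P$ determines a base $\{\talpha:\alpha\in\Delta\}$. Let $R(\cO)$ be the stabilizer of this base in $W$. Since $W_\cO$ permutes the bases simply transitively, $W=R(\cO)\ltimes W_\cO$.

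\begin{lemma}\label{lem:base}
There is a point of $\cO$ which is fixed by $W$ and adapted to every $\alpha\in\Sigma_{\cO,\mu}$.
\end{lemma}

\begin{proof}
Let $e_i$ be the character of $A_M$ on $V_i$. Every root is of the form $\pm e_i\pm e_j$ with $i\neq j$, or is a multiple of some $e_i$. Let $\alpha\in\Sigma_{\cO,\mu}$, and define $X_\alpha$ by some adapted point. The hypersurface $X_\alpha=1$ consists of adapted points, and $s_\alpha$ fixes it pointwise by Proposition~\ref{prop:rankone}.

If $\alpha=\pm e_i\pm e_j$, then $s_\alpha$ exchanges $\cO_i$ and $\cO_j$ and is trivial on the other factors. Its fixed locus is an irreducible hypersurface, hence equal to $\{X_\alpha=1\}$. So every $W$-fixed point is adapted to $\alpha$.

If $\alpha$ is a multiple of $e_i$, then $X_\alpha$ is a coordinate on $\cO_i$. The point $X_\alpha=1$ of $\cO_i$ is fixed by the inversion $s_\alpha$, hence by $W_i$. Apply Lemma~\ref{lem:fixed} to the $\cO_i$, prescribing this coordinate for one index in each $W$-orbit of such indices $i$. The resulting point is adapted to $\pm\alpha$ and, being fixed by $W$, to all their $W$-conjugates.
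\end{proof}

From now on we take this point as the base point $\sigma$. For $\alpha\in\Sigma_{\cO,\mu}$ we put $X_\alpha=Z_{\talpha}$. Then ${}^wZ_\lambda=Z_{w\lambda}$ and ${}^wc_\alpha=c_{w\alpha}$ for all $w\in W$.

If $a_\alpha^->0$, then $s_\alpha$ fixes a point where $X_\alpha=-1$. Evaluating $Z_{\lambda-s_\alpha\lambda}$ there shows that $\alpha^*\in2\Lambda^\vee$. So this can happen only if $\talpha$ is a short root of a component of type $B_n$, $n\ge1$. We define the parameters by
\begin{equation}\label{eq:param}
q_\alpha=q^{a_\alpha+a_\alpha^-}\quad(\alpha\in\Delta),\qquad q_i=q^{a_\alpha-a_\alpha^-},
\end{equation}
where, in the second formula, $\talpha$ is the short simple root of the $i$-th component of type $B$. A direct computation gives
\begin{equation}\label{eq:c}
c_\alpha-1=\frac{q_\alpha-1+(q^{a_\alpha}-q^{a_\alpha^-})X_\alpha^{-1}}{1-X_\alpha^{-2}},\qquad c_\alpha+c_{-\alpha}=q_\alpha+1 .
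\end{equation}
The fraction reduces to $(q_\alpha-1)/(1-X_\alpha^{-1})$ when $a_\alpha^-=0$.

The affine Hecke algebra $\cH=\cH(\Sigma_\cO,\{q_\alpha\},\{q_i\})$ of \cite[\S3]{Lu} and \cite[Definition 9.1]{HW} can thus be described as follows. Let $\cH_0$ be the Hecke algebra of $W_\cO$, with basis $U_w$ and quadratic relations $(U_{s_\alpha}+1)(U_{s_\alpha}-q_\alpha)=0$. Then $\cH=B\otimes\cH_0$, both factors are subalgebras, and
\begin{equation}\label{eq:bernstein}
b\,U_s-U_s\,{}^sb=(c_\alpha-1)(b-{}^sb)\qquad(b\in B,\ s=s_\alpha,\ \alpha\in\Delta).
\end{equation}
For a $2$-cocycle $\eta$ on $R(\cO)$ with values in $\CC^\times$, the algebra $\CC[R(\cO)]_\eta\ltimes\cH$ is $\bigoplus_{r\in R(\cO)}\cH J_r$, with
\[
J_rJ_{r'}=\eta(r,r')J_{rr'},\qquad J_r\,bU_w={}^rb\,U_{rwr^{-1}}J_r .
\]

\begin{lemma}[{cf.\ \cite[\S5]{Lu}}]\label{lem:lusztig}
There is a homomorphism from $\cH$ to the crossed product $K\rtimes W_\cO$ which is the identity on $B$ and sends $U_{s_\alpha}$ to $q_\alpha+c_{-\alpha}(s_\alpha-1)$ for $\alpha\in\Delta$.
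\end{lemma}

\begin{proof}
Let $\cH_0$ act on $\CC$ by $U_{s_\alpha}\mapsto q_\alpha$. By \eqref{eq:c} and \eqref{eq:bernstein}, $U_{s_\alpha}$ acts on $\cH\otimes_{\cH_0}\CC=B$ by the stated operator. By linear independence of characters, an element of $K\rtimes W_\cO$ is determined by the map $B\to K$ that it defines.
\end{proof}

\begin{prop}\label{prop:S}
There are operators
\begin{equation}\label{eq:S}
S_w\in B^\times\Bigl(\prod_{\beta\in\Sigma_{\cO,\mu}\cap\Sigma(P)\setminus\Sigma(wP)}c_{-\beta}^{-1}\Bigr)A_w\qquad(w\in W)
\end{equation}
and a $2$-cocycle $\eta$ on $R(\cO)$ with values in $\CC^\times$ such that:
\begin{enumerate}
\item for $w,w'\in W_\cO$ and $r,r'\in R(\cO)$,
\[
S_wS_{w'}=S_{ww'},\quad S_wS_r=S_{wr},\quad S_rS_wS_r^{-1}=S_{rwr^{-1}},\quad S_rS_{r'}=\eta(r,r')S_{rr'};
\]
\item $S_r\in\cE^\times$ for $r\in R(\cO)$, and $c_{-\alpha}(S_{s_\alpha}-1)\in\cE$ for $\alpha\in\Delta$.
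\end{enumerate}
\end{prop}

\begin{proof}
Normalize the intertwining operators by
\[
J^\natural_{Q'|Q}=\Bigl(\prod_{\beta\in\Sigma_{\cO,\mu}\cap\Sigma(Q')\setminus\Sigma(Q)}c_{-\beta}^{-1}\Bigr)J_{Q'|Q}.
\]
By \eqref{eq:comp} and Theorem~\ref{thm:mu}, $J^\natural_{Q''|Q'}J^\natural_{Q'|Q}\doteq J^\natural_{Q''|Q}$. Start with $S_w=J^\natural_{P|wP}L_w$. By \eqref{eq:L}, $S_wS_{w'}\doteq S_{ww'}$ for all $w,w'\in W$.

If no root of $\Sigma_{\cO,\mu}$ separates $P$ from $Q$, then $J^\natural_{P|Q}$ maps $I_Q$ isomorphically onto $I$. This follows from Proposition~\ref{prop:rankone}(1), applied along a minimal gallery. Taking $Q=rP$ gives $S_r\in\cE^\times$. For $\alpha\in\Delta$, the hyperplane $\ker\alpha$ is a wall of the positive chamber of $\Sigma_\cO$, so we can choose such a $Q$ which is adjacent to $s_\alpha Q$ along $\alpha$. Conjugate the operator of Proposition~\ref{prop:rankone}(2) by $J^\natural_{P|Q}$. After rescaling $S_{s_\alpha}$, this gives
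\begin{equation}\label{eq:eps}
c_{-\alpha}(X_\alpha^{\epsilon}S_{s_\alpha}-1)\in\cE\quad\text{for some }\epsilon\in\{0,1\}.
\end{equation}

Next we fix the constants. Let $(B_\sigma,\fm)$ be the local ring of $\cO$ at $\sigma$; it is $W$-stable. Put $I_\sigma=I\otimes_BB_\sigma$, and write $S\equiv1$ if $(S-1)I_\sigma\subset\fm I_\sigma$. Since $c_{-\alpha}^{-1}$ and $X_\alpha-1$ lie in $\fm$, \eqref{eq:eps} gives $S_{s_\alpha}\equiv1$. Taking products, we see that for each $w\in W_\cO$ exactly one complex multiple of $S_w$ is $\equiv1$. Rename it $S_w$. The condition $\equiv1$ on these operators is stable under products and under conjugation by the $S_r$. This yields the first and third relations in (1). We rescale the $S_{wr}$ so that the second holds, and we define $\eta$ by the fourth.

It remains to remove $\epsilon$. Let $\epsilon_\alpha$ be the least $\epsilon\in\{0,1\}$ for which \eqref{eq:eps} holds. Conjugation by $S_r$ shows that $\epsilon_{r\alpha}=\epsilon_\alpha$. Let $\xi$ be the vector in the real span of $\Sigma_\cO$ with $\langle\alpha^*,\xi\rangle=\epsilon_\alpha$ for all $\alpha\in\Delta$. Then $r\xi=\xi$ and $\xi-s_\alpha\xi=\epsilon_\alpha\talpha$. So the $1$-cocycle $w\mapsto\xi-w\xi$ takes its values in $\Lambda$. Replacing each $S_w$ by $Z_{\xi-w\xi}S_w$ preserves (1), leaves the $S_r$ unchanged, and turns \eqref{eq:eps} into (2).
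\end{proof}

\begin{thm}\label{thm:main}
Let $\tG$ be a finite central extension of a general linear, symplectic, special or full orthogonal, or unitary group, and assume that its Levi subgroups decompose. Then there is a $2$-cocycle $\eta$ on $R(\cO)$ with values in $\CC^\times$ and an isomorphism of algebras
\[
\CC[R(\cO)]_\eta\ltimes\cH(\Sigma_\cO,\{q_\alpha\},\{q_i\})\xrightarrow{\ \sim\ }\End_{\tG}\bigl(i_{\tP}^{\tG}\ind_{\tM^1}^{\tM}E_1\bigr)
\]
which is the identity on $B$. The parameters are given by \eqref{eq:param}.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:lusztig} and Proposition~\ref{prop:S}(1), the assignments
\[
b\mapsto b,\qquad U_{s_\alpha}\mapsto q_\alpha+c_{-\alpha}(S_{s_\alpha}-1),\qquad J_r\mapsto S_r
\]
define a homomorphism to $\cE_K$. By Proposition~\ref{prop:S}(2) its image lies in $\cE$. For $w\in W_\cO$ and $r\in R(\cO)$, let $T_{wr}$ be the image of $U_wJ_r$. We must show that the $T_x$, $x\in W$, form a $B$-basis of $\cE$.

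Let $x=wr$, choose a reduced expression $w=s_{\alpha_1}\cdots s_{\alpha_l}$, and expand the product $T_x$. The roots $s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i$ are exactly the roots $\beta$ in \eqref{eq:S}, for $w$ as well as for $x$. So the term $c_{-\alpha_1}S_{s_{\alpha_1}}\cdots c_{-\alpha_l}S_{s_{\alpha_l}}S_r$ lies in $B^\times A_x$. Every other term lies in $KA_{w'r}$ for some $w'<w$ in the Bruhat order of $W_\cO$. Such a $w'$ is reached from $w$ by steps $y\mapsto s_\beta y$, with $\beta\in\Sigma_{\cO,\mu}$ positive and $y^{-1}\beta$ negative \cite[5.7--5.10]{Hu}. As $r$ preserves the positive roots of $\Sigma_{\cO,\mu}$, Lemma~\ref{lem:fold} gives $d(w'r)<d(x)$. Thus
\[
T_x\in B^\times A_x+\sum_{d(y)<d(x)}KA_y .
\]
In particular the $T_x$ form a $K$-basis of $\cE_K$.

Let $h=\sum f_xT_x\in\cE$, with $f_x\in K$. Subtract the terms with $f_x\in B$. If any term remains, choose one with $d(x)$ maximal. The coefficient of $A_x$ in what remains is then $f_x$ times a unit of $B$. Lemma~\ref{lem:leading} gives $f_x\in B$, a contradiction. Hence $\cE=\bigoplus_{x\in W}BT_x$.
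\end{proof}

\section{A remark on non-decomposed Levi subgroups}

The assumptions that $G$ is classical and that the Levi subgroups decompose entered the argument through three statements only: multiplicity one (Lemma~\ref{lem:multone}), the existence of the representatives $n_w$ (Proposition~\ref{prop:lifts}), and the existence of the base point (Lemma~\ref{lem:base}). So the proof gives Theorem~\ref{thm:main} for every finite central extension of a connected reductive group and every orbit $\cO$ for which these three statements hold. We make no claim when one of them fails; the difficulties in that case are discussed in \cite[Section 13]{HW}.

\end{document}
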